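# A short proof of uniform analyticity in FK-percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alimonte and Gassmann proved that, under mixing hypotheses, all local observables of FK-percolation extend analytically to one complex neighbourhood of $p$, with a growth bound of small exponential rate in the size of the support. We give a short proof that uses no cluster expansion, no mixing-time theorem and no imported coupling. We write the configuration as a fixed function of independent three-valued labels, show that only a few labels have to be read, and give the labels complex weights. The proof needs a hypothesis at only one scale and gives a sharper bound. Analyticity of the magnetisation then follows from an ordinary Peierls sum.

## 1. Introduction

Fix $d\ge2$, $q\ge1$ and $p\in(0,1)$. On a finite graph, the FK measure with parameter $s$ gives a configuration $\omega$ a weight proportional to $(s/(1-s))^{|\omega|}q^{k(\omega)}$. Here $|\omega|$ counts open edges and $k(\omega)$ counts clusters. Let $\phi_{N,s}$ be this measure on the torus $(\mathbb Z/N\mathbb Z)^d$, and $Z_N(s)$ its partition function. Its expectations are rational functions of $s$.

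Let $\phi^0_{\Lambda_n,s}$ and $\phi^1_{\Lambda_n,s}$ be the free and wired measures on $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, and $\phi^0_s,\phi^1_s$ their limits. Distances and diameters are taken in the sup norm $\|\cdot\|$. A cluster *of a box* is a cluster of the configuration restricted to that box.

### Previous results

Following Ott [Ot], D'Alimonte and Gassmann [DG] write $(d,p,q)\in\mathcal G_{\rm FK}$ if (1) and one of (2a), (2b) below hold. In each of them, "small" means exponentially small in $n$, for every fixed $\alpha>1$.

- **(1)** The total variation distance between the restrictions of $\phi^0_{\Lambda_{\alpha n},p}$ and $\phi^1_{\Lambda_{\alpha n},p}$ to $\Lambda_n$ is small.
- **(2a)** The $\phi^1_{\Lambda_{\alpha n},p}$-probability that $\Lambda_n$ has a cluster of diameter greater than $n/100$ is small.
- **(2b)** Let $U_n$ be the event that one cluster of $\Lambda_n$ touches all its sides and all others have diameter less than $n/100$. The probability of $U_n^c$ is small, uniformly in the boundary condition on $\Lambda_{\alpha n}$.

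These hypotheses are known for $p<p_c$, and for $p>p_c$ when $d=2$ or $q=2$; see [DG, Remark 1.3] for the sources.

Under them, Ott proved analyticity of the pressure, and of each local observable in a disc depending on the observable. The main theorem of [DG], Theorem 1.2 there, gives one disc $|z|<\delta$ on which $\phi_{p+z}[F]=\lim_N\phi_{N,p+z}[F]$ exists and is analytic for all local $F$. For local $F\ge0$ it also gives
$$|\phi_{p+z}[F]|\le 2e^{c_\rho|\mathrm{Supp}\,F|}\,\phi_p[F]\qquad(|z|<\rho<\delta),$$
where $c_\rho\to0$ as $\rho\to0$.

That proof, the only one I know of, has three layers:

1. exponential relaxation of the Glauber dynamics [MO, HS];
2. Ott's dependency-encoding coupling, built on it;
3. a resummation into weighted polymer partition functions, controlled by cluster expansions.

### What is new

We prove the theorem directly from the hypotheses, citing none of these three layers.

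For an integer $r\ge1$, call a configuration on $\Lambda_{15r}$ **regular** if it has at most one cluster of diameter at least $r$, and this cluster, if present, meets $\Lambda_r$. Put
$$h_s(r)=\sum_{e\in E(\Lambda_{15r})}\big(\phi^1_{\Lambda_{30r},s}[\omega_e]-\phi^0_{\Lambda_{30r},s}[\omega_e]\big)+\phi^1_{\Lambda_{30r},s}\big[\omega|_{\Lambda_{15r}}\text{ is not regular}\big].$$
Let $D=83^{d+1}$, and define $\varepsilon\in(0,1)$ by $2^{D+1}\varepsilon^{1/((2d+1)D)}=e^{-2}$. Our only assumption is
$$h_p(r)<\varepsilon/D\quad\text{for some }r\ge1.\tag{S}$$

Every triple in $\mathcal G_{\rm FK}$ satisfies (S), because $h_p(r)\to0$. Indeed, the sum tends to $0$ by (1). Under (2a), with high probability there is no cluster of diameter at least $r$. Under (2b), the event $U_{15r}\cap U_r$ has high probability (take $\alpha=2$ and $\alpha=30$), and it implies regularity.

**Theorem 1.** *Assume (S). There are $\delta,L,N_0>0$ such that, for $N\ge N_0$ and complex $|z|<\delta$, we have $Z_N(p+z)\ne0$ and*
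$$|\phi_{N,p+z}[F]|\le e^{L|z||\Delta|}\,\phi_{N,p}[|F|]\tag{$\star$}$$
*for every edge set $\Delta$ and every function $F$ of the edges in $\Delta$. For every local $F$ on $\mathbb Z^d$, the limit $\phi_{p+z}[F]=\lim_N\phi_{N,p+z}[F]$ exists on this disc, is analytic, and satisfies the same bound.*

This contains [DG, Theorem 1.2], with $c_\rho=L\rho$ and without the factor $2$. Sections 2–5 give the whole proof. Section 6 treats the magnetisation.

Two observations make the proof short.

- The heat-bath rule does not depend on the parameter; only the law of its labels does. So Kesten's analyticity argument for Bernoulli percolation [Ke] applies to the labels, and there is no partition function to control.
- We may choose the order of the updates. We update one block many times before passing to the next, and inspect the configuration only between blocks. The number of inspections then depends only on $d$, so the speed of mixing is irrelevant.

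**Credit.** Coupling from the past is due to Propp and Wilson [PrW]. Shielding by good space-time boxes is Ott's idea [Ot]. Simulating block updates by single-site updates appears in [PeW]. Liu, Wang, Yin and Yu [LWYY] used Glauber dynamics with complex weights for hypergraph independence polynomials. The parity argument in Lemma 2 is Timár's [Ti].

**Standard facts used.** The restriction of $\phi_{N,s}$ to a box lies stochastically between the free and wired measures. The measures $\phi^0_s,\phi^1_s$ increase with $s$, and they coincide for all but countably many $s$ [Gr, Chapter 4 and Theorem 4.63]. We also use Vitali's theorem: a bounded sequence of analytic functions on a disc that converges on a set with an accumulation point in the disc converges locally uniformly.

## 2. Connections can be decided locally

This section is deterministic. Fix $r$ as in (S), and take $N$ so large that $m=\lfloor N/3r\rfloor\ge2\cdot41^d$.

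Cut $\mathbb Z/N\mathbb Z$ into $m$ arcs, each with between $3r$ and $6r$ points. Products of arcs partition the torus into **cells** $Q_v$, indexed by $v\in V=(\mathbb Z/m\mathbb Z)^d$. Write $Q_S=\bigcup_{v\in S}Q_v$. Choose $x_v$ with $x_v+\Lambda_r\subset Q_v$, and define the **window** $W_v=x_v+\Lambda_{15r}$ and the **block** $B_v=x_v+\Lambda_{30r}$. Then
$$Q_u+\Lambda_r\subset W_v\ \text{ if }\|u-v\|\le1,\qquad B_u\cap B_v=\emptyset\ \text{ if }\|u-v\|>20.\tag{2.1}$$
We call $v$ regular if the configuration in $W_v$, translated by $-x_v$, is regular.

Two points of $V$ are adjacent if they are at sup distance $1$. For $S\subset V$, let $\partial S$ be the set of points outside $S$ adjacent to $S$. A **cross** is the union of the $d$ coordinate circles through a point of $V$. Call $S$ **admissible** if it contains a cross or is disjoint from a cross. This notion is needed only because the torus is not simply connected.

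Every set $S$ with $|S|<m$ is admissible. To see this, choose $a$ so that, for each $i$, no point of $S$ has $i$-th coordinate $a_i$. Since $d\ge2$, the cross through $a$ avoids $S$.

**Lemma 2.** *Let $S$ be connected and admissible. If $u,v\in\partial S$ are joined by a path in $V\setminus S$, then they are joined by a path in $\partial S$.*

*Proof.* Let $Y$ be the component of $u$ in $\partial S$, and let $\Pi$ be the set of edges between $S$ and $Y$. A triangle with an edge in $\Pi$ has all its vertices in $S\cup Y$, so it has exactly two edges in $\Pi$. By admissibility, some cross has no edge in $\Pi$.

Modulo $2$, every closed walk in $V$ is a sum of triangles and circles of that cross: the circles remove the winding, and triangles generate the contractible walks. Hence every closed walk uses $\Pi$ an even number of times.

Now walk from $u$ to $v$ outside $S$, step into $S$, walk inside $S$, and step back to $u$. The last step is in $\Pi$, so the step from $v$ into $S$ is in $\Pi$ too. Thus $v\in Y$. ∎

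**Lemma 3.** *Let $S$ be admissible, and suppose all points of $\partial S$ are regular. Let $x,y$ be vertices whose cells lie in the same component of $S$. If $x$ and $y$ are joined by an open path, then they are joined by one in the union of the graphs $W_v$, $v\in S\cup\partial S$.*

*Proof.* A component of $S$ is admissible and its boundary lies in $\partial S$, so we may assume that $S$ is connected. Edges touching $Q_S$ lie in the allowed windows. It remains to reroute each maximal subpath outside $Q_S$. Such a subpath runs from some $a\in Q_u$ to some $b\in Q_v$, with $u,v\in\partial S$. If its diameter is less than $r$, it already lies in $W_u$.

Otherwise the cluster $O$ of the torus containing it has diameter at least $r$. We use the following remark. If $c\in O$ lies in a cell equal or adjacent to a regular $w$, then $c$ belongs to the unique large cluster of $W_w$. Indeed, the cluster of $c$ in $W_w$ either equals $O$ or reaches the boundary of $W_w$, so by (2.1) its diameter is at least $r$.

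Lemma 2 gives a path $u=u_0,\dots,u_k=v$ in $\partial S$. Put $a_0=a$. By the remark and regularity, $a_{i-1}\in O\cap Q_{u_{i-1}}$ is joined inside $W_{u_i}$ to some $a_i\in O\cap Q_{u_i}$. By the remark again, $a_k$ is joined to $b$ inside $W_v$. ∎

## 3. The dynamics

An **update** of an edge $e$ uses a label in $\{0,1,*\}$. Label $0$ closes $e$ and label $1$ opens it. Label $*$ makes $e$ open if and only if its endpoints are joined by an open path avoiding $e$. Give the labels the weights
$$\nu_s(0)=1-s,\qquad\nu_s(1)=\frac{s}{s+q(1-s)},\qquad\nu_s(*)=s-\nu_s(1).$$
For $s\in(0,1)$ these are probabilities. The update is then the usual heat-bath update, which preserves the FK measure on any finite graph.

Let $M$ be an integer, to be chosen in Lemma 4.

- A **move at $v$** scans the edges of $B_v$ in a fixed order $M$ times, updating each edge in turn.
- A **sweep** makes one move at each $v\in V$, in a fixed order.
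- The **checkpoints** of a sweep are the instants just before or just after one of its moves.

We perform sweeps numbered $t=\dots,-2,-1,0$. The **site** $(v,t)\in V\times\mathbb Z_{\le0}$ carries the $b=M|E(\Lambda_{30r})|$ labels of the move at $v$ in sweep $t$. Sites also have the sup distance. Under $\mathbb P_s$, all labels are independent with law $\nu_s$.

Almost surely, infinitely many sweeps have only zero labels, and we consider only such label sequences. After such a sweep every edge is closed. So the labels determine the whole trajectory, **by a rule that does not involve $s$**.

The final configuration $\omega$ has law $\phi_{N,s}$. Indeed, a stationary chain driven by the last $T$ sweeps ends at $\omega$ with probability tending to $1$ as $T\to\infty$.

To each site $(v,t)$ attach two auxiliary chains, started at the beginning of sweep $t-1$. The *lower* chain lives on the free box $B_v$ and starts all closed. The *upper* chain lives on the wired box $B_v$ and starts all open. Both perform every update that concerns an edge of $B_v$, whichever move it belongs to, using the given label. By induction on updates, the true trajectory on $B_v$ lies between them.

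Call $(v,t)$ **good** if, at every checkpoint of sweep $t$, the two chains agree on $W_v$ and are regular there. Otherwise call it **bad**. By (2.1) and the sandwiching:

> **(P)** The labels within distance $20$ of $(v,t)$ determine whether it is good. If it is good, then at every checkpoint of sweep $t$ these labels determine the true configuration on $W_v$, and $v$ is regular.

**Lemma 4.** *There are $M$ and $\delta>0$, independent of $N$, such that for real $s$ with $|s-p|<\delta$, any $j$ given sites are all bad with $\mathbb P_s$-probability at most $\varepsilon^{j/D}$.*

*Proof.* Compare each auxiliary chain of $(v,t)$ with a stationary copy driven by the same labels. The two coalesce if one of the $M$ scans of the move $(v,t-1)$ has only zero labels. So throughout sweep $t$, the laws of the lower and upper chains are within
$$\gamma_s=\big(1-(1-s)^{|E(\Lambda_{30r})|}\big)^M$$
of the free and wired measures in total variation.

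The chains are ordered, so the probability that they differ at an edge is the difference of their means. At a given checkpoint, goodness therefore fails with probability at most $h_s(r)+(2|E(\Lambda_{15r})|+1)\gamma_s$.

At most $41^d$ moves of a sweep touch $B_v$. Hence only $41^d+1\le D$ checkpoints need to be examined, *whatever the value of $M$*. This gives
$$\mathbb P_s((v,t)\text{ is bad})\le D\big(h_s(r)+(2|E(\Lambda_{15r})|+1)\gamma_s\big).$$
By (S), we can choose $M$ so that the right side is less than $\varepsilon$ at $s=p$. By continuity it is less than $\varepsilon$ near $p$.

Finally, among $j$ sites we can greedily select at least $j/D$ at mutual distances greater than $41$. By (P), these are bad independently. ∎

## 4. Only a few labels have to be read

Fix a nonempty $X\subset V$. For a set $C$ of sites, write $C_t=\{v:(v,t)\in C\}$. Start from $C=X\times\{0\}$ and apply the following rules for as long as possible, making all choices by a fixed ordering.

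1. If some $C_t$ has at least $m/2$ points and contains no cross, add to it a cross through one of its points.
2. Otherwise, if a bad site outside $C$ is within distance $41$ of $C$, add one such site.

Let $\mathcal C$ be the resulting set.

**Lemma 5.** *For real $s$ with $|s-p|<\delta$, the set $\mathcal C$ is almost surely finite, and $\mathbb E_s[e^{|\mathcal C|}]\le\varepsilon^{-|X|}$.*

*Proof.* Suppose that $|C|=n$ at some stage. Every site of $C$ can be reached from $X\times\{0\}$ by steps of length at most $41$ inside $C$. There are at most $2^{Dn}$ sets of size $n$ with this property: a breadth-first search encodes such a set by recording, for each of its sites, which of the at most $D$ sites within distance $41$ belong to it.

Each $C_t$ receives at most one cross, of size at most $dm$. When it does, it already holds at least $m/2$ sites that are initial or bad. So $C$ contains at least $n/(2d+1)-|X|$ bad sites.

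Sum over $C$ and over its subset of bad sites. By Lemma 4, the probability that some stage has size $n$ is at most
$$2^{Dn}\,2^n\,\varepsilon^{(n/(2d+1)-|X|)/D}\le e^{-2n}\varepsilon^{-|X|}.$$
This is summable, so the procedure stops almost surely. The moment bound follows from $\sum_{n\ge1}e^{-n}<1$. ∎

For a finite set $C$, let $\bar C$ and $J(C)$ be the sets of sites within distance $41$ and $61$ of $C$, respectively.

**Lemma 6.** *Suppose two label sequences agree on $J(C)$, and $\mathcal C=C$ for the first. Then $\mathcal C=C$ for the second. Moreover, for every $(v,t)\in\bar C$, the two trajectories agree on $W_v$ at every checkpoint of sweep $t$.*

*Proof.* By (P), the same sites of $\bar C$ are bad for both sequences. So the two explorations are identical. All sites of $\bar C\setminus C$ are good, and for these the agreement follows from (P).

For the sites of $C$ we use induction, over the finitely many sweeps meeting $\bar C$ and over the checkpoints within each sweep. The first checkpoint of sweep $t$ is the last one of sweep $t-1$, and $(v,t)\in C$ implies $(v,t-1)\in\bar C$. So it suffices to show that a move of sweep $t$, say at $w$, preserves agreement on the windows indexed by $C_t$.

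We may assume that $w$ is within distance $20$ of $C_t$, since otherwise the move does not touch these windows. Let
$$S=C_t\cup\{u:\|u-w\|\le20\}.$$
This set has three properties.

- It is admissible: either $C_t$ contains a cross, or $|S|<m/2+41^d\le m$.
- We have $(S\cup\partial S)\times\{t\}\subset\bar C$. So before the move, the trajectories agree on all windows indexed by $S\cup\partial S$.
- If $u\in\partial S$, then $(u,t)$ is good and $W_u\cap B_w=\emptyset$. So $u$ is regular before the move, and stays regular whatever is done to the edges of $B_w$.

The endpoints of an edge $e$ of $B_w$ lie in cells within distance $20$ of $w$, hence in one component of $S$. Apply Lemma 3 to each current configuration with $e$ closed. It shows that the outcome of an update of $e$ is determined by its label and by the windows indexed by $S\cup\partial S$. The labels of this move are the same in both sequences. So agreement on these windows survives each update of the move. ∎

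## 5. Proof of Theorem 1

Each weight $\nu_s(\ell)$ is analytic near $p$, and is either positive at $p$ or identically zero. After decreasing $\delta$, there is therefore a constant $c$ such that
$$|\nu_{p+z}(\ell)|\le e^{c|z|}\nu_p(\ell)\qquad(|z|<\delta).$$
Put $\kappa=123^{d+1}bc|z|$, and decrease $\delta$ again so that $\kappa\le1/2$. None of these constants depends on $N$ or $X$.

Say that an event $H$ is **decided by $X$** if, for every finite $C$, the event $\{\omega\in H,\ \mathcal C=C\}$ depends only on the labels in $J(C)$. There are at most $123^{d+1}b|C|$ such labels. The probability of this event is a finite sum of products of weights, with one factor for each label. It thus extends analytically to the disc, and termwise comparison gives
$$|\mathbb P_{p+z}(\omega\in H,\ \mathcal C=C)|\le e^{\kappa|C|}\,\mathbb P_p(\omega\in H,\ \mathcal C=C).$$

By Lemma 5, the series
$$f_H(z)=\sum_{C\text{ finite}}\mathbb P_{p+z}(\omega\in H,\ \mathcal C=C)$$
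converges uniformly on the disc, and it equals $\phi_{N,p+z}[H]$ for real $z$. Hölder's inequality and Lemma 5 give
$$|f_H(z)|\le\mathbb E_p\big[\mathbf 1_{\omega\in H}\,e^{\kappa|\mathcal C|}\big]\le\varepsilon^{-\kappa|X|}\,\phi_{N,p}[H]^{1-\kappa}.\tag{5.1}$$

Now let $H$ prescribe the states of the edges in a nonempty set $\Delta$. Choose $X$ with $|X|\le|\Delta|$ whose windows cover $\Delta$. By Lemma 6, $H$ is decided by $X$.

**No zeros.** Take for $H$ the event that all edges are closed. Then $f_H(z)Z_N(p+z)=q^{N^d}$ for real $z$, and hence on the whole disc. So $Z_N(p+z)\ne0$. By the identity theorem, $f_H(z)=\phi_{N,p+z}[H]$ on the disc for every $H$ decided by some $X$.

**The bound.** Let $\eta=\min(\nu_p(0),\nu_p(1))$. The event $H$ occurs if the last label of each edge of $\Delta$ equals its prescribed state. So $\phi_{N,p}[H]\ge\eta^{|\Delta|}$, and (5.1) gives
$$|\phi_{N,p+z}[H]|\le(\varepsilon\eta)^{-\kappa|\Delta|}\,\phi_{N,p}[H].$$
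Summing over the configurations on $\Delta$, weighted by $|F|$, proves $(\star)$ with $L=123^{d+1}bc\log(1/(\varepsilon\eta))$.

**The limit.** If $\phi^0_s=\phi^1_s$, comparison of boundary conditions gives $\phi_{N,s}[F]\to\phi^1_s[F]$ for increasing local $F$. By linearity the same holds for all local $F$. This covers all but countably many real $s$ with $|s-p|<\delta$. By $(\star)$ and Vitali's theorem, $\phi_{N,p+z}[F]$ converges on the whole disc to an analytic function, and $(\star)$ passes to the limit. ∎

## 6. Application: the magnetisation

In [DG], analyticity of $\theta(s)=\phi^1_s[0\leftrightarrow\infty]$ is deduced through the inclusion–exclusion over separating components of Georgakopoulos and Panagiotis [GP]. We can skip that step, because (5.1) also covers connection events. Let $O$ be the cluster of the origin.

**Corollary 7.** *Assume (S). The following functions of $s$ are analytic near $p$:*

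- *$\theta(s)$;*
- *the probability that finitely many given vertices lie in one cluster, or in one finite cluster;*
- *the susceptibility $\phi^1_s[|O|\mathbf 1_{|O|<\infty}]$.*

*In particular, for integer $q\ge2$, the Potts magnetisation $m^*(\beta)=\frac{q-1}{q}\theta(1-e^{-\beta})$ is analytic near $\beta=-\log(1-p)$.*

*Proof.* For increasing local $F$, the monotone functions $\phi^0_s[F]$ and $\phi^1_s[F]$ agree with the continuous function $\phi_s[F]$ on a dense set. So $\phi^0_s=\phi^1_s=\phi_s$ for all real $s$ with $|s-p|<\delta$. From now on let $N$ be a multiple of $3r$, let all cells be translates of one cube, and let $x_v=3rv$. Use the same cells on $\mathbb Z^d$.

**Connection events.** Let $X$ be a finite connected set of cells. An *$X$-event* is an event $H$ that depends only on the windows indexed by $X$ and on which vertices of $Q_X$ are connected to each other. On a large torus, $H$ is decided by $X$. This follows from Lemma 6, and from Lemma 3 applied with $S=C_0$ at the final checkpoint.

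Moreover, $\phi_{N,s}[H]\to\phi_s[H]$ for real $s$. Indeed, connections between vertices of $Q_X$ can be read inside a large box $\Lambda_R$, unless two clusters of $\Lambda_R$ join $Q_X$ to its boundary. This exceptional event is local. Its $\phi_s$-probability tends to $0$ as $R\to\infty$, because there is almost surely at most one infinite cluster [BK].

By (5.1) and Vitali's theorem, $\phi_s[H]$ extends analytically to the disc, with
$$|\phi_{p+z}[H]|\le\varepsilon^{-\kappa|X|}\,\phi_p[H]^{1/2}.\tag{6.1}$$
This settles the probability that given vertices lie in one cluster.

**Finite clusters.** Let $\Sigma$ be the set of cells met by $O$. If $O$ is finite, define its *hull* $K$ as the complement of the infinite component of $\mathbb Z^d\setminus\Sigma$. Both $K$ and $K^c$ are connected. So $\partial K$ is connected, by the proof of Lemma 2, which needs no crosses in $\mathbb Z^d$.

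Put $n=|\partial K|$. The set $\partial K$ determines $K$ and meets every coordinate half-axis. Hence $K\cup\partial K\subset[-n,n]^d$, and there are at most $n2^{Dn}$ possible hulls for each $n$.

For a possible hull $K$, let $H_K$ be the event that $O$ is finite, has diameter at least $r$, and has hull $K$. Equivalently, $O$ has diameter at least $r$, meets every cell of $\partial(K^c)$, and meets no cell of $\partial K$. So $H_K$ is an $X$-event for the connected set
$$X=\partial K\cup\partial(K^c)\cup\{0,e_1,\dots,ne_1\},\qquad|X|\le(3^d+2)n.$$

On $H_K$, no $v\in\partial K$ is regular. Otherwise $O$ would meet $Q_v$, by the remark in the proof of Lemma 3. On the torus, irregularity of $v$ in $\omega$ forces $(v,0)$ to be bad. Irregularity is a local event, so Lemma 4 gives $\phi_p[H_K]\le\varepsilon^{n/D}$ on letting $N\to\infty$.

Now write
$$1-\theta(s)=\phi_s[\operatorname{diam}O<r]+\sum_K\phi_s[H_K].$$
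The first term is local. By (6.1) and the choice of $\varepsilon$, the terms with $|\partial K|=n$ have total modulus at most
$$n\,2^{Dn}\,\varepsilon^{n/(2D)}\,\varepsilon^{-\kappa(3^d+2)n}\le n\,e^{-2n}\,\varepsilon^{-\kappa(3^d+2)n}$$
at $s=p+z$. For small $|z|$ this is at most $ne^{-n}$. The series converges uniformly, so $\theta$ is analytic near $p$.

For the probability that $0,y_1,\dots,y_k$ lie in one finite cluster, intersect each event in the decomposition with the connection event. This adds a fixed connected set of cells to $X$, and changes the bound by a constant factor.

For the susceptibility, do this with $k=1$ and sum over $y_1$. Given $K$, at most $(3r(2n+1))^d$ vertices contribute, and each adds at most $n$ cells to $X$. The series again converges uniformly for small $|z|$. ∎
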